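\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wed}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sing}{Sing}

\title[Four special quadratic transformations by linear algebra]
{Four special quadratic birational transformations of $\PP^8$ by linear algebra}
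\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Staglian\`o proved that there are special birational transformations of types
$(2,2)$, $(2,3)$, $(2,4)$ and $(2,5)$ from $\PP^8$ into factorial complete
intersections of quadrics, whose base loci are threefold scrolls of degrees
$9$, $10$, $11$ and $12$. His proof rests on long computer calculations and on
a classification theorem. We give a short proof that uses neither. Each
transformation is the restriction to a general $\PP^8$ of a quadratic map built
from small matrices, whose base scheme and fibres can be found by hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z\subseteq\PP^N$ be a complex projective variety which is nondegenerate,
linearly normal and \emph{factorial}, meaning that its local rings have unique
factorization. A birational map $\varphi:\PP^n\dashrightarrow Z$ is
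\emph{special} when its base scheme $\B$ is smooth and irreducible and
$\Sing Z$ is a proper subset of the base locus of $\varphi^{-1}$. It has
\emph{type} $(d_1,d_2)$ when the linear systems without fixed components that
give $\varphi$ and $\varphi^{-1}$ lie in $|\O_{\PP^n}(d_1)|$ and $|\O_Z(d_2)|$.

For $Z=\PP^n$, such maps were classified by \citet{CK} when $\dim\B\le2$, and
by \citet{ESB} when the type is $(2,2)$. \citet{AS} studied the case where $Z$
is a prime Fano manifold. \citet{Sta13} listed the possible quadratic
transformations with $\dim\B\le3$. Four entries of his list are maps of $\PP^8$
whose base loci are scrolls of degrees $9$ to $12$ over rational surfaces.
Scrolls of the first three kinds were known from \citet{FL} and \citet{AB}.
The existence of all four transformations, with factorial images, is the main
theorem of \citet{Sta16}. It is one of the ingredients of the classification
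in \citet{Sta19}.

The proof in \citet{Sta16}, which is the only one we know of, is computational.
The maps are found by inverting and lifting maps of $\PP^7$, which takes over
thirty hours of machine time, and two of the inverses fill more than a million
characters each. Further calculations verify birationality, smoothness and
connectedness. The classification of \citet{Sta13} then identifies the base
loci as scrolls.

Here we prove the same statement, Theorem~\ref{main}, by hand. In each case we
write down a quadratic map $\Phi$ on a larger projective space. Outside a small
subset, its base scheme is a projective bundle over the required surface, and
the projection to the surface is given by taking kernels of matrices. In one
case $\Phi$ is an involution, and in the other three its general fibres are
linear. Restriction to a general $\PP^8$ therefore gives a birational map whose
base scheme is a scroll. The type, the degree, the sectional genus and linear
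normality then all follow from the canonical class of the blow-up. Apart from
textbook facts, we use only Grothendieck's factoriality theorem and
Kawamata--Viehweg vanishing.

Several ingredients come from earlier work. Up to linear changes of coordinates,
the involution is the Cremona transformation of $\PP^{11}$ that
\citet[Section~4.1]{Sta16} found by computer and restricted to $\PP^8$ for the
same purpose. The base scheme of our last map is the fourfold $C_4$ of
\citet[Section~4.2]{Man}, who gave its determinantal equations and its
resolution by a $\PP^2$-bundle over the quintic del Pezzo surface. We reprove
the little we need of this, and add that its nine quadrics define a map whose
general fibres are lines. Obtaining linear fibres from linear syzygies is a
known technique \citep{HKS,Ver,AR}. The blow-up computations in
Subsection~\ref{sub:invariants} are variants of arguments of \citet{ESB} and
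\citet[Section~1]{Sta19}.

Section~\ref{sec:tools} contains the general criteria, and
Section~\ref{sec:maps} applies them.

\section{Some geometric criteria for quadratic rational maps}\label{sec:tools}

We work over $\CC$. Projective spaces and projective bundles parametrize lines,
and twists by $\O(1)$ are omitted when we regard a matrix of linear forms as a
map of bundles. A \emph{threefold scroll} over a smooth irreducible projective
surface $Y$ is a bundle $\PP_Y(\E)$, with $\E$ of rank two, embedded so that its
fibres are lines. Fibres of a rational map are taken outside its base scheme.

\subsection{Solving determinantal equations}

All our base schemes will be identified by the following standard fact.

\begin{lem}\label{kernel}
Let $\alpha:\mathcal A\to\mathcal A'$ be a map of vector bundles on a scheme
$S$, of rank at least $r$ at every point. The scheme of pairs $(s,U)$, where
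$U\subset\mathcal A_s$ has codimension $r$ and $\alpha(U)=0$, projects
isomorphically onto the subscheme of $S$ defined by the minors of $\alpha$ of
order $r+1$.
\end{lem}

\begin{proof}
In suitable local frames $\alpha=\mathrm{id}_r\oplus\beta$, and the minors
generate the ideal of the entries of $\beta$. After any base change, a subbundle
of corank $r$ killed by $\alpha$ lies in the second summand, and so equals it.
That summand is killed exactly when $\beta=0$.
\end{proof}

\subsection{Restricting to a general \texorpdfstring{$\PP^8$}{P8}}

Let $W$ be a vector space of dimension $9+k$, with $k\ge1$. Let $\Phi$ be a
rational map on $\PP(W)$ given by quadrics, and let $X$ be the scheme that they
define. We consider two conditions.
\begin{itemize}
\item[(S)] There are a smooth irreducible projective surface $Y$ and a
subbundle $\F\subset W\otimes\O_Y$ of rank $k+2$ such that $\PP_Y(\F)$ maps
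into $X$, and $\PP_Y(\F)\to X$ is an isomorphism over the complement of a
closed set $\Sigma\subset X$ of dimension less than $k$.
\item[(L)] The image of $\Phi$ lies in an irreducible variety $Z$ of dimension
$8$, and the fibre through a general point of $\PP(W)$ lies in a linear space
of dimension at most $k$.
\end{itemize}

\begin{lem}\label{slice}
Let $\Pi\subset W$ be a general subspace of dimension $9$.
\begin{itemize}
\item[(a)] If \textup{(S)} holds, the scheme $X\cap\PP(\Pi)$ is a threefold
scroll over $Y$.
\item[(b)] If \textup{(L)} holds, $\Phi$ maps $\PP(\Pi)$ birationally to $Z$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The space $\PP(\Pi)$ has codimension $k$, so it misses $\Sigma$. Hence
$X\cap\PP(\Pi)$ is isomorphic to the preimage of $\PP(\Pi)$ in $\PP_Y(\F)$.
Among $k\times(k+2)$ matrices, those of rank less than $k$ have codimension
$3>\dim Y$. Thus $\F\to(W/\Pi)\otimes\O_Y$ is surjective at every point. Its
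kernel $\E$ is a bundle of rank two, and the preimage is $\PP_Y(\E)$.

(b) Every nonempty fibre has dimension at least $\dim\PP(W)-\dim Z=k$. So the
general fibre is a dense open subset of a linear $\PP^k$, and $\Phi$ dominates
$Z$. Such a fibre meets a general linear space of codimension $k$ in exactly one
point. The pairs $(\Pi,z)$ for which $\PP(\Pi)\cap\Phi^{-1}(z)$ is a single
point therefore form a dense constructible set. For general $\Pi$, this set
contains $(\Pi,z)$ for general $z\in Z$.
\end{proof}

\subsection{Recognizing factorial images}

The images will satisfy the following condition, where $0\le j\le3$.
\begin{itemize}
\item[(F)] The scheme $Z\subseteq\PP^{11-j}$ is defined by $3-j$ quadrics whose
differentials are independent at all points of $Z$ outside a closed set of
dimension at most $4$.
\end{itemize}

\begin{lem}\label{factorial}
If \textup{(F)} holds, then $Z$ is an integral, factorial, nondegenerate and
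linearly normal complete intersection of dimension $8$, and $\dim\Sing Z\le4$.
\end{lem}

\begin{proof}
Every component of $Z$ has dimension at least $8$, and $Z$ is smooth of
dimension $8$ outside the given closed set. So $Z$ is a complete intersection
of quadrics. In particular it is connected, Cohen--Macaulay, nondegenerate and
linearly normal. By Serre's criterion it is normal, hence integral.
Grothendieck's theorem says that a noetherian local complete intersection ring
is factorial if its localizations at primes of height at most $3$ are
\citep[XI, Corollaire~3.14]{SGA2}. It applies because $\Sing Z$ has codimension
at least $4$.
\end{proof}

\subsection{Computing the type, the degree and the genus}\label{sub:invariants}

\begin{prop}\label{invariants}
Let $Z\subseteq\PP^{11-j}$ satisfy \textup{(F)}. Let
$\varphi:\PP^8\dashrightarrow Z$ be a birational map given by quadrics, whose
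base scheme $\B$ is a threefold scroll over a rational surface $Y$. Then
$\varphi$ is special of type $(2,2+j)$, and $\B$ is nondegenerate and linearly
normal, of degree $9+j$ and sectional genus $3+j$.
\end{prop}

\begin{proof}
The graph $\Gamma$ of $\varphi$ is the blow-up of $\PP^8$ along $\B$, so it is
smooth. Let $E$ be the exceptional divisor, $H$ the pull-back of the hyperplane
class of $\PP^8$, and $h$ the hyperplane class of $Z$. The birational morphism
$\sigma:\Gamma\to Z$ satisfies $H':=\sigma^*h=2H-E$. As $\B$ has codimension $5$,
\begin{equation}\label{canonical}
K_\Gamma=-9H+4E=-H-4H'.
\end{equation}

\emph{Type.} Since $Z$ is normal, $\sigma_*K_\Gamma=K_Z$, and this is $-(6+j)h$
by adjunction. So \eqref{canonical} gives $\sigma_*H=(2+j)h$, which says that
the type is $(2,2+j)$.

\emph{Singularities of $Z$.} The morphism $\sigma$ is an isomorphism over the
domain of $\varphi^{-1}$, so $\Sing Z$ lies in the base locus of $\varphi^{-1}$.
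Suppose that the two sets were equal. Then five general hyperplanes would cut
$Z$ in a threefold inside the domain of $\varphi^{-1}$, and so
\[
H^3\cdot H'^5=(2+j)^3\deg Z=(2+j)^3\,2^{3-j}\ge64 .
\]
But $H^3\cdot H'^5$ counts isolated common zeros of five quadrics in a $\PP^5$,
so it is at most $32$ by B\'ezout's theorem. Hence $\varphi$ is special.

\emph{Linear normality.} The Kawamata--Viehweg theorem says that
$H^i(\Gamma,K_\Gamma+D)=0$ for $i>0$ when $D$ is nef and big
\citep[Theorem~4.3.1]{Laz}. By \eqref{canonical} we have
$tH-E=K_\Gamma+5H'+(t-1)H$, so
\[
H^i(\PP^8,\I_\B(t))=H^i(\Gamma,tH-E)=0\qquad\text{for } i\ge1,\ t\ge1 .
\]
In particular $\B$ is linearly normal. It is nondegenerate because $H-E=H'-H$
pushes forward to $-(1+j)h$, which is not effective.

\emph{Degree and genus.} Put $p(t)=\chi(\O_\B(t))$. The scroll structure gives
$p(-1)=0$ and $p(0)=\chi(\O_Y)=1$. We have $h^0(\I_\B(1))=0$ and
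$h^0(\I_\B(2))=h^0(H')=h^0(\O_Z(1))=12-j$. So the vanishing above gives $p(1)=9$
and $p(2)=45-(12-j)=33+j$. A general curve section $C$ of $\B$ has
$\chi(\O_C(t))=p(t)-2p(t-1)+p(t-2)$. Thus $\chi(\O_C(1))=7$ and
$\chi(\O_C(2))=16+j$, and $C$ has degree $9+j$ and genus $3+j$.
\end{proof}

\section{Transformations coming from small matrices}\label{sec:maps}

We can now prove the theorem of \citet{Sta16}.

\begin{thm}\label{main}
For each $j\in\{0,1,2,3\}$ there are a factorial complete intersection
$Z_j\subseteq\PP^{11-j}$ of $3-j$ quadrics and a special birational
transformation $\varphi_j:\PP^8\dashrightarrow Z_j$ of type $(2,2+j)$ with the
following property. The base locus of $\varphi_j$ is a linearly normal threefold
scroll $\B_j=\PP_{Y_j}(\E_j)\subset\PP^8$ of degree $9+j$ and sectional genus
$3+j$. Here $Y_0=\PP^2$, $Y_1=\PP^1\times\PP^1$, $Y_2=\FF_1$, and $Y_3$ is the
quintic del Pezzo surface, a rational surface with $K^2=5$.
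\end{thm}

\subsection{Construction of the four maps}\label{sub:construction}

We write $\adj M$ for the adjugate of a square matrix $M$.

\subsubsection{Case $j=0$}
Let $W$ be the space of pairs $(M,v)$, where $M$ is a $3\times3$ matrix and
$v\in\CC^3$. Thus $k=3$. Put
\[
\Phi(M,v)=(\adj M,\ Mv)\in\PP^{11}.
\]

\emph{Condition \textup{(S)}.} Let $Y_0\cong\PP^2$ be the space of planes
$U\subset\CC^3$, and let
\[
\F_U=\{(M,v): MU=0,\ v\in U\},
\]
of dimension $3+2$. Let $\Sigma=\{M=0\}\cong\PP^2$. Outside $\Sigma$,
Lemma~\ref{kernel} identifies the scheme $\adj M=0$ with the scheme of pairs
$([M,v],U)$ with $MU=0$. There $M$ induces an injective bundle map on $\CC^3/U$,
so the equations $Mv=0$ say that $v\in U$. This proves (S).

\emph{Condition \textup{(F)}.} Let $\ell_1,\ell_2,\ell_3$ be equations of the
general subspace $\Pi\subset W$. Define $Z_0\subset\PP^{11}=\PP(W)$ by the three
quadrics $\ell_i\circ\Phi$. Their differentials are independent on
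$Z_0\setminus X$, by Bertini's theorem. By (S), $X\setminus\Sigma$ is smooth of
dimension $6$, so at each of its points the differentials of the coordinates of
$\Phi$ span a space of dimension $5$. Three vectors in such a space are
dependent in codimension $3$. Hence our three differentials are dependent only
on a subset of $X\setminus\Sigma$ of dimension at most $3$, and on $\Sigma$.
This proves (F).

\emph{Birationality.} We have $\Phi(\Phi(M,v))=(\det M)\,(M,v)$. So $\Phi$ is an
involution of the open set $\{\det M\ne0\}$, and it exchanges the parts of
$\PP(\Pi)$ and $Z_0$ that lie in this set. As $Z_0$ is integral by
Lemma~\ref{factorial}, $\Phi$ maps $\PP(\Pi)$ birationally to $Z_0$.

\subsubsection{Case $j=1$}
Let $W$ be the space of triples $(M,A,C)$ of $2\times2$ matrices. Thus $k=3$. Put
\[
\Phi(M,A,C)=(m,a,c,P,R)
=(\det M,\ \det A,\ \det C,\ A\adj M,\ C\adj M^{t})\in\PP^{10}.
\]

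\emph{Condition \textup{(S)}.} Up to sign, these quadrics are the maximal minors
of the two $4\times2$ matrices $\binom{M}{A}$ and $\binom{M^t}{C}$. The points of
$X$ where one of the two matrices vanishes form a union $\Sigma$ of two quadric
surfaces. For $(y,z)\in Y_1=\PP^1\times\PP^1$ let
\[
\F_{(y,z)}=\{(M,A,C): My=Ay=0,\ M^tz=Cz=0\},
\]
of dimension $1+2+2$. Lemma~\ref{kernel}, applied to each matrix, gives (S).

\emph{Condition \textup{(F)}.} The image of $\Phi$ lies in
\[
Z_1=\{\det P-ma=\det R-mc=0\}.
\]
A relation between the two differentials, with coefficients $(s,t)\ne(0,0)$,
means that $sP=tR=0$, $m=0$ and $sa+tc=0$. This confines the point to a fixed
$\PP^4$ if $s=0$, to another if $t=0$, and to the line $P=R=0$, $m=0$ otherwise.

\emph{Condition \textup{(L)}.} The identities
\[
mA=PM,\qquad mC=RM^t
\]
are linear equations on the fibre over $[m,a,c,P,R]$. If $m\ne0$, they express
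$A$ and $C$ in terms of $M$, so the fibre lies in a $\PP^3$.

\subsubsection{Case $j=2$}
Let $W$ be the space of triples $(M,A,v)$, where $M$ is a $2\times3$ matrix, $A$
is a $2\times2$ matrix and $v\in\CC^3$. Thus $k=4$. Let $r_1,r_2$ be the rows of
$M$. Let $M'$ be the block of its first two columns, that is, its restriction to
$\CC^2\subset\CC^3$. Put
\[
\Phi(M,A,v)=(n,w,a,P)=(r_1\times r_2,\ Mv,\ \det A,\ A\adj M')\in\PP^9 .
\]
The coordinates of the cross product $n$ are the signed maximal minors of $M$,
and $n_3=\det M'$.

\emph{Condition \textup{(S)}.} Let $Y_2$ be the space of pairs $(y,U)$, where
$y\subset\CC^2$ is a line and $U\subset\CC^3$ is a plane containing $y$. It is
the blow-up of $Y_0$ at the point $U=\CC^2$, so $Y_2\cong\FF_1$. Let
\[
\F_{(y,U)}=\{(M,A,v): MU=0,\ Ay=0,\ v\in U\},
\]
of dimension $2+2+2$. We apply Lemma~\ref{kernel} twice. First, $n_3$, $a$ and
the entries of $P$ are, up to sign, the maximal minors of $\binom{M'}{A}$. Where
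this matrix is nonzero, they define the scheme of pairs $([M,A,v],y)$ with
$My=Ay=0$. On that scheme consider
\[
\alpha:\CC^3/y\longrightarrow\CC^2\oplus\wed2(\CC^3/y),\qquad
u\longmapsto(Mu,\ v\wedge u).
\]
In a local basis of $\CC^3$ that starts with a generator of $y$, the first
column of $M$ is zero. This shows that the three maximal minors of $\alpha$
generate the same ideal as the entries of $n$ and $w$. Where $\alpha\ne0$, they
define the scheme of lines $U/y$ killed by $\alpha$, that is, of planes
$U\supset y$ with $MU=0$ and $v\in U$.

So $\PP_{Y_2}(\F)\to X$ is an isomorphism outside two closed sets. One is
$X\cap\{M'=A=0\}$, a proper subset of a $\PP^4$. The other is the union over
$y\in\PP^1$ of the projective planes $\{M=0,\ Ay=0,\ v\in y\}$. Both have
dimension at most $3$, which proves (S).

\emph{Condition \textup{(F)}.} The image of $\Phi$ lies in
$Z_2=\{\det P=an_3\}\subset\PP^9$. This quadric has rank $6$, so its singular
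locus is a $\PP^3$.

\emph{Condition \textup{(L)}.} The identities
\[
Mn=0,\qquad n_3A=PM',\qquad n\times v=w_1r_2-w_2r_1
\]
are linear equations on the fibre over $[n,w,a,P]$. If $n_3\ne0$, they determine
in turn the last column of $M$, the matrix $A$, and $v_1,v_2$, from the five
coordinates $M'$ and $v_3$. So the fibre lies in a linear space of dimension at
most $4$.

\subsubsection{Case $j=3$}
Let $V=\CC^5$, let $\theta:\wed2V\to\CC^4$ be a general linear map, and let $L$
be its kernel, of dimension $6$. Let $W=\wed3V$. Thus $k=1$. Let
$G\subset\PP(W)$ be the Grassmannian of three-dimensional subspaces
$T\subset V$. The restrictions $\theta_T:\wed2T\to\CC^4$ form a map of bundles
on $G$. Its four maximal minors at $t_1\wedge t_2\wedge t_3$ are the coordinates
of
\begin{equation}\label{minors}
\theta(t_1\wedge t_2)\wedge\theta(t_1\wedge t_3)\wedge\theta(t_2\wedge t_3)
\in\wed3\CC^4 .
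\end{equation}
They are sections of $\O_G(2)$, because $\det\wed2T=(\det T)^{\otimes2}$. As $G$
is projectively normal, they lift to four quadrics on $\PP(W)$. These and the
five Pl\"ucker quadrics of $G$ define
\[
\Phi:\PP^9\dashrightarrow Z_3=\PP^8 .
\]
Condition (F) holds trivially.

\emph{Condition \textup{(S)}.} Let $Y_3$ be the space of planes $U\subset V$
with $\wed2U\subset L$. It is a general linear section of codimension $4$ of the
Grassmannian of planes in $V$, hence a smooth quintic del Pezzo surface. Let
$\F_U=\wed2U\wedge V$, of dimension $3$. Then $\PP_{Y_3}(\F)$ is the scheme of
flags $U\subset T$ with $\theta(\wed2U)=0$. The map $U\mapsto\wed2U$ identifies
planes in $T$ with lines in $\wed2T$, and $X$ is the subscheme of $G$ defined by
\eqref{minors}. By Lemma~\ref{kernel}, $\PP_{Y_3}(\F)\to X$ is an isomorphism
outside $\Sigma=\{T:\operatorname{rank}\theta_T\le1\}$. The $4\times3$ matrices
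of rank at most $1$ have codimension $6=\dim G$, so $\Sigma$ is finite for
general $\theta$. This proves (S).

\emph{Condition \textup{(L)}.} Under $\wed3V\cong\wed2V^*$, a point $\eta$
outside $G$ is a skew form of rank $4$. The Pl\"ucker quadrics are its
Pfaffians, and they give a generator $v$ of its kernel. As a trivector, $\eta$
is divisible by $v$. So the fibre of $\Phi$ through $\eta$ lies in
$\PP(v\wedge\wed2V)$. For general $v$ we have $\wed2V=L\oplus(v\wedge V)$, and
hence two isomorphisms
\begin{equation}\label{isos}
L\to v\wedge\wed2V,\quad\xi\mapsto v\wedge\xi,
\qquad\qquad
V/\CC v\to\CC^4,\quad u\mapsto\theta(v\wedge u).
\end{equation}

We claim that, as quadratic forms in $\xi\in L$, \emph{the nine coordinates of
$\Phi(v\wedge\xi)$ span the same space as the five coordinates of
$\xi\wedge\xi\in\wed4V$.} The form $q(\xi)=v\wedge\xi\wedge\xi$ is the
nondegenerate Pl\"ucker quadric on $L\cong\wed2(V/\CC v)$. It vanishes exactly
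when $v\wedge\xi$ is decomposable, so the Pl\"ucker quadrics of $G$ restrict to
multiples of $q$, not all zero. Thus both spaces contain $q$, and it suffices to
compare them on $\{q=0\}$. There we can write
\[
\xi=u_1\wedge u_2-v\wedge u_3 .
\]
Since $\theta(\xi)=0$, we have $\theta(u_1\wedge u_2)=\theta(v\wedge u_3)$. So
the value of \eqref{minors} at $v\wedge\xi=v\wedge u_1\wedge u_2$ is
\[
\theta(v\wedge u_1)\wedge\theta(v\wedge u_2)\wedge\theta(v\wedge u_3).
\]
The second map in \eqref{isos} gives isomorphisms
$\wed3\CC^4\cong\wed3(V/\CC v)\cong v\wedge\wed3V$ that do not depend on $\xi$.
They send this value to
$v\wedge u_1\wedge u_2\wedge u_3=-\frac12\,\xi\wedge\xi$, which proves the claim.

A general point of $\PP(W)$ is $[v\wedge\xi]$, with $v\in V$ and $\xi\in L$
general. Then $\xi$ has rank $4$, and $[\xi\wedge\xi]$ determines the hyperplane
$V'\subset V$ with $\xi\in\wed2V'$. By the claim, the fibre through
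$[v\wedge\xi]$ lies in $\PP\bigl(v\wedge(L\cap\wed2V')\bigr)$. The pair
$(\xi,L)$ is a general flag, so $L$ is general among the six-dimensional
subspaces containing $\xi$. Modulo $\xi$, the spaces $L$ and $\wed2V'$ therefore
meet in dimension $5+5-9=1$. So the fibre lies in a projective line, which
proves (L).

\subsection{Proof of Theorem~\ref{main}}

For each $j$, let $\varphi_j$ be the restriction of the map $\Phi$ of
Subsection~\ref{sub:construction} to a general $\PP(\Pi)=\PP^8$. Since $Z_j$
satisfies (F), it is an integral factorial complete intersection of dimension
$8$, by Lemma~\ref{factorial}. By (S) and Lemma~\ref{slice}(a), the base scheme
of $\varphi_j$ is a threefold scroll over the rational surface $Y_j$. The map
$\varphi_j:\PP^8\dashrightarrow Z_j$ is birational: we saw this directly for
$j=0$, and for $j=1,2,3$ it follows from (L) and Lemma~\ref{slice}(b).
Proposition~\ref{invariants} gives all the remaining assertions. \qed

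\subsection{Summary table}

Table~\ref{summary} collects the data of the four constructions.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccllccc}
\hline
$j$ & $\PP(W)$ & $Y_j$ & $Z_j$ & type & $\deg\B_j$ & genus\\
\hline
$0$ & $\PP^{11}$ & $\PP^2$ & three quadrics in $\PP^{11}$ & $(2,2)$ & $9$ & $3$\\
$1$ & $\PP^{11}$ & $\PP^1\times\PP^1$ & $\det P=ma$, $\det R=mc$ & $(2,3)$ & $10$ & $4$\\
$2$ & $\PP^{12}$ & $\FF_1$ & quadric of rank $6$ in $\PP^9$ & $(2,4)$ & $11$ & $5$\\
$3$ & $\PP^{9}$ & quintic del Pezzo & $\PP^8$ & $(2,5)$ & $12$ & $6$\\
\hline
\end{tabular}
\medskip
\caption{The transformations $\varphi_j$ as restrictions of maps on $\PP(W)$.}
\label{summary}
\end{table}

\begin{rem}
The only general choices are those of $\theta$ and $\Pi$. They range over an
affine space and a Grassmannian, in which rational points are dense. So the four
transformations can be taken to be defined over $\mathbb{Q}$, like those of
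\citet{Sta16}.
\end{rem}

\end{document}
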